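\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand\n{\mathbf{n}}
\newcommand\bP{\mathbf{P}}
\newcommand\bE{\mathbf{E}}
\newcommand\bQ{\mathbf{Q}}
\newcommand\e{\mathbf{e}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\one{\mathbf{1}}
\newcommand\con{\leftrightarrow}
\newcommand\ncon{\nleftrightarrow}

\title{A short construction of the incipient infinite cluster\\ of the FK-Ising model in dimensions $d\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Panis proved that the critical FK-Ising measure on $\Z^d$, $d\geq3$, conditioned on $\{0\con x\}$, converges as $|x|\to\infty$. We give a short proof which does not use the mixing property of random currents. The conditional probability that finitely many given edges are closed is, up to a constant, a ratio of two-point functions, and its convergence follows from a Cauchy--Schwarz inequality on finite graphs. The same argument gives the subcritical construction of the limit, and also the supercritical one, which Panis left open.

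We then give a short proof of the exact asymptotics of the susceptibility in dimensions $d>4$, with the geometric formula for the constant.
\end{abstract}

\section{Introduction}

When a critical percolation model has no infinite cluster, one can still try to condition the origin to lie in one by a limiting procedure. The resulting object is the \emph{incipient infinite cluster} (IIC). For planar Bernoulli percolation, Kesten \cite{Kes86} obtained it by conditioning on a long arm, and also as a limit from the supercritical phase. In high dimensions, van der Hofstad and J\'arai \cite{HJ04} conditioned on a connection to a distant point, and gave a second construction from the subcritical phase. A more recent high-dimensional construction, which covers the supercritical limit, is in \cite{CCHS25}.

For the FK-Ising model, Panis \cite{Pan24} carried out the two constructions of \cite{HJ04} in all dimensions $d\geq3$, following a suggestion of Aizenman and Duminil-Copin \cite{ADC21}. He extends the mixing property of random currents of \cite{ADC21} to $d=3$, deduces the existence of an IIC for currents, and transfers it to the FK-Ising model by the coupling of Lupu and Werner \cite{LW16}. Nearly all the work lies in the mixing property. Its proof needs the existence of regular scales, a concentration estimate on these scales, and a decoupling event controlled through backbones.

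The purpose of this note is to show that the IIC can be constructed without mixing, regular scales or backbones. Apart from the switching lemma, we only use the classical facts listed in the next subsection.

\subsection{Definition of the model}\label{sec:def}

Throughout, $d\geq3$. We write $|x|$ for the sup norm, $\Lambda_n:=\{x\in\Z^d:|x|\leq n\}$, $\N:=\{0,1,\dots\}$, and $\e_1,\dots,\e_d$ for the unit vectors. On a finite graph $(V,E)$, the Ising measure $\langle\cdot\rangle$ at inverse temperature $\beta>0$ gives $\sigma\in\{\pm1\}^V$ a weight proportional to $\exp(\beta\sum_{ab\in E}\sigma_a\sigma_b)$. The FK-Ising measure gives $\omega\in\{0,1\}^E$ a weight proportional to $(e^{2\beta}-1)^{\#\text{open edges}}\,2^{\#\text{clusters}}$. On $\Z^d$, let $\langle\cdot\rangle_\beta$ and $\phi_\beta$ be the infinite-volume limits with plus and wired boundary conditions. Set $m^*(\beta):=\langle\sigma_0\rangle_\beta$ and $\beta_c:=\inf\{\beta:m^*(\beta)>0\}$. We write
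\[
G(u,v):=\langle\sigma_u\sigma_v\rangle,\qquad g(x):=\langle\sigma_0\sigma_x\rangle_{\beta_c},\qquad \chi(\beta):=\sum_{x\in\Z^d}\langle\sigma_0\sigma_x\rangle_\beta .
\]
The graph and the value of $\beta$ in $G$ will be clear from the context, while $g$ always refers to the critical model on $\Z^d$. We use the following facts; see \cite{DC19} for background.

\begin{itemize}
\item[\textbf{(P1)}] \emph{Griffiths' and Lebowitz' inequalities} \cite{Gri67,Leb74}. For nonnegative couplings, $G$ is nonnegative and nondecreasing in each coupling, and
\[
\langle\sigma_u\sigma_x;\sigma_a\sigma_b\rangle:=\langle\sigma_u\sigma_x\sigma_a\sigma_b\rangle-G(u,x)G(a,b)\leq G(u,a)G(b,x)+G(u,b)G(a,x).
\]
\item[\textbf{(P2)}] \emph{Sharpness and continuity} \cite{ABF87,ADS15}. One has $\chi(\beta)<\infty$ for $\beta<\beta_c$, and $m^*(\beta_c)=0$. Hence, for $\beta\leq\beta_c$, the measures $\langle\cdot\rangle_\beta$ and $\phi_\beta$ are also the limits with free boundary conditions, and $\beta\mapsto\langle F\rangle_\beta$ is continuous at $\beta_c$ for local $F$.
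\item[\textbf{(P3)}] \emph{Simon's bound and the infrared bound} \cite{Sim80,FSS76,DC19}. There are $c,C>0$ such that $c|x|^{1-d}\leq g(x)\leq C|x|^{2-d}$ for $x\neq0$. In particular $g(x)\to0$ and $\sum_xg(x)=\infty$.
\item[\textbf{(P4)}] \emph{The Messager--Miracle-Sol\'e inequalities} \cite{MMS77}. The function $g$ has the symmetries of the lattice, and $g(x+\e_i)\leq g(x+\e_j)\leq g(x)$ for $x\in\N^d$ with $x_i\geq x_j$.
\item[\textbf{(P5)}] \emph{The spectral representation}, i.e.\ positivity of the transfer matrix (see \cite[Section~5]{ADC21}). For each finitely supported $\psi:\Z^{d-1}\to\mathbb R$, there is a finite positive measure $\mu_\psi$ on $[0,1]$ with $\sum_{y,z}\psi(y)\psi(z)g(m,y-z)=\int\lambda^m\,\mathrm d\mu_\psi(\lambda)$ for all $m\in\N$.
\item[\textbf{(P6)}] \emph{The Edwards--Sokal coupling} of $\langle\cdot\rangle_\beta$ and $\phi_\beta$ \cite[Chapter~4]{Gri06}. Given $\sigma$, the edges $ab$ are closed independently with probability $e^{-\beta(1+\sigma_a\sigma_b)}$. Given $\omega$, infinite clusters have spin $+1$ and finite clusters have independent uniform spins.
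\end{itemize}

\subsection{Construction of the incipient infinite cluster}

An event is \emph{local} if it depends on finitely many edges. Our main object is the following result, which is \cite[Theorem~1.1]{Pan24}.

\begin{Thm}\label{thm:main}
Let $d\geq3$. There is a probability measure $\phi^\infty$ such that, for every local event $\mathcal A$,
\[
\lim_{|x|\to\infty}\phi_{\beta_c}[\mathcal A\mid0\con x]=\phi^\infty[\mathcal A],
\]
however $x$ tends to infinity. Moreover, $\phi^\infty[0\con\infty]=1$.
\end{Thm}

The same measure is reached from both sides of $\beta_c$. The first limit below is \cite[Theorem~1.2]{Pan24}. The second answers Open problem~2 of that paper.

\begin{Thm}\label{thm:off}
Let $d\geq3$. For every local event $\mathcal A$,
\[
\lim_{\beta\nearrow\beta_c}\frac1{\chi(\beta)}\sum_{x\in\Z^d}\phi_\beta[\mathcal A,\,0\con x]
=\lim_{\beta\searrow\beta_c}\phi_\beta[\mathcal A\mid0\con\infty]=\phi^\infty[\mathcal A].
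\]
\end{Thm}

We keep the central idea of \cite[Section~6]{ADC21} and \cite{Pan24}: count the points of the cluster of a sourced double current on many scales, show that the count is concentrated, and switch sources at one of these points. Two changes make the proof short.

First, we only test the events ``all edges of $K$ are closed'', which determine the law. For a sum of two currents, such an event factorises exactly. No decoupling is therefore needed after switching, and we get an inequality between two-point functions that holds on every finite graph (Proposition~\ref{prop:key}).

Second, we send $x$ to infinity with the scales held fixed. The only regularity then required of $g$ is that $g(x-u)/g(x)\to1$ for fixed $u$ (Lemma~\ref{lem:ratio}). Like the gradient estimate of \cite[Proposition~5.9]{ADC21}, this comes from (P4) and (P5). Taking differences of order $d$ makes the argument brief and valid in every direction, also for $d=3$.

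\subsection{Susceptibility of the high-dimensional Ising model}

Our proof also shows that the trace of a critical current with sources $u$ and $x$ has a limiting law $\bP^{u\infty}$ as $|x|\to\infty$ (see Section~\ref{sec:susc}). The next statement gathers \cite[Theorems~1.3 and~1.4]{Pan24}. Connections refer to the union of the two traces.

\begin{Thm}\label{thm:susc}
Let $d>4$. As $\beta\nearrow\beta_c$, one has $\chi(\beta)=(A+o(1))/(1-\beta/\beta_c)$, where $A\in(0,\infty)$ is given by
\[
A^{-1}=2d\beta_c\cdot(\bP^{0\infty}\otimes\bP^{\e_1\infty})[0\ncon\e_1].
\]
\end{Thm}

As in \cite{Pan24}, we start from Aizenman's formula for $\chi'$ and must approximate $\{0\con\e_1\}$ by a local event. We do this by switching sources, in place of the three-scale backbone analysis of that paper.

\subsection{Open problems}

We do not treat conditioning on the one-arm event, which is Open problem~1 of \cite{Pan24}. Its probability under $\phi_{\beta_c}$ is not given by a spin correlation, so Proposition~\ref{prop:key} does not apply; see \cite{EGPS25} for estimates on it. Nor does our method give the mixing property itself, which is a stronger statement than the existence of the IIC.

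\section{The random current representation}\label{sec:rc}

In this section $\mathsf G=(V,E)$ is a finite connected graph, possibly with multiple edges, and $\beta>0$ is arbitrary.

\subsection{Definition and main properties}

A \emph{current} is a function $\n:E\to\N$. Its weight is $w(\n):=\prod_e\beta^{\n_e}/\n_e!$, and its set of \emph{sources} $\partial\n$ consists of the vertices $u$ for which $\sum_{e\ni u}\n_e$ is odd. Its \emph{trace} is the set of edges with $\n_e>0$. Let $Z^A:=\sum_{\partial\n=A}w(\n)$, and let $\bP^A$ be the probability measure proportional to $w$ on currents with sources $A$. As a source set, $uv$ stands for $\{u\}\triangle\{v\}$. Then $G(u,v)=Z^{uv}/Z^\emptyset$, and $u$ is connected to $v$ in every current with sources $uv$. Under $\bP^{A,B}:=\bP^A\otimes\bP^B$, connections and clusters refer to the trace of $\n_1+\n_2$.

\begin{Lem}[Switching lemma \cite{GHS70,Aiz82,ADS15}]\label{lem:switch}
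Let $u,v$ be vertices of a subgraph $\mathsf H$ of $\mathsf G$, and let $F$ be a bounded function of a current. The sum
\[
\sum_{\substack{\n_1\text{ on }\mathsf G:\ \partial\n_1=A\\ \n_2\text{ on }\mathsf H:\ \partial\n_2=B}}w(\n_1)w(\n_2)\,F(\n_1+\n_2)\,\one\{u\con v\text{ in }\mathsf H\}
\]
is unchanged when $(A,B)$ is replaced by $(A\triangle uv,B\triangle uv)$.
\end{Lem}

We recall the reason. View $\n_1+\n_2$ as a multigraph and $\n_2$ as a set of its edges lying in $\mathsf H$. Taking the symmetric difference with a fixed path from $u$ to $v$ in $\mathsf H$ is then a weight-preserving bijection. We take $\mathsf H=\mathsf G$ unless stated otherwise.

For a finite set of edges $K$, put
\[
Y_K:=\exp\Big(-\beta\sum_{ab\in K}\sigma_a\sigma_b\Big),\qquad
\pi_K:=\langle Y_K\rangle\geq e^{-\beta|K|},\qquad
\langle F\rangle_K:=\frac{\langle FY_K\rangle}{\pi_K}.
\]
Thus $G_K(u,v):=\langle\sigma_u\sigma_v\rangle_K$ is the two-point function of the graph with $K$ deleted, and $0\leq G_K\leq G$. These definitions also make sense on $\Z^d$. Currents vanishing on $K$ are the currents of the graph with $K$ deleted, and $\pi_K$ is the ratio of the partition functions of the two graphs. Hence
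\begin{equation}\label{eq:void}
G(u,v)\,\bP^{uv}[\n=0\text{ on }K]=\pi_K\,G_K(u,v).
\end{equation}
Under $\bP^{ox,\emptyset}$ the events $\{u\con o\}$ and $\{u\con x\}$ coincide. Switching $ux$ and applying \eqref{eq:void} to each current gives
\begin{equation}\label{eq:first}
G(o,x)\,\bP^{ox,\emptyset}[u\con o,\ \n_1+\n_2=0\text{ on }K]=\pi_K^2\,G_K(o,u)G_K(u,x).
\end{equation}

The next bound is from \cite[Appendix~A]{ADC21}. We include its proof.

\begin{Lem}\label{lem:second}
For all $o,x,u,v\in V$,
\[
G(o,x)\,\bP^{ox,\emptyset}[u\con o,\ v\con o]\leq G(o,u)G(u,v)G(v,x)+G(o,v)G(v,u)G(u,x).
\]
\end{Lem}

\begin{proof}
After switching $ux$, the left side becomes $G(o,u)G(u,x)\bP^{ou,xu}[u\con v]$. Let $S$ be the cluster of $v$, let $K(S)$ be the set of edges meeting $S$, and for $p\in V$ put
\[
X_p:=\one\{u\notin S\}\,\frac{G_{K(S)}(p,u)}{G(p,u)}\in[0,1].
\]
Suppose the sources are $(pu,qu)$ and $u\notin S$. Then no source lies in $S$, and both currents vanish on the edges between $S$ and its complement. Fixing $S$ and summing over the currents outside it, we get
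\[
\bP^{pu,qu}[u\ncon v]=\bE^{\emptyset,\emptyset}[X_pX_q],
\qquad\text{and, for $q=u$,}\qquad
\bP^{pu,\emptyset}[u\ncon v]=\bE^{\emptyset,\emptyset}[X_p].
\]
Since $1-X_oX_x\leq(1-X_o)+(1-X_x)$, it follows that
\[
\bP^{ou,xu}[u\con v]\leq\bP^{ou,\emptyset}[u\con v]+\bP^{xu,\emptyset}[u\con v]
=\frac{G(o,v)G(v,u)}{G(o,u)}+\frac{G(u,v)G(v,x)}{G(u,x)},
\]
where the equality is \eqref{eq:first} with $K=\emptyset$.
\end{proof}

\subsection{An inequality for two-point functions}

Fix $o\in V$ and $\rho:V\to[0,\infty)$ with $\sum_x\rho(x)G(o,x)=1$. Set
\[
h_K(u):=\sum_x\rho(x)G_K(u,x),\qquad h:=h_\emptyset .
\]
The case to keep in mind is $h_K(u)=G_K(u,x)/G(o,x)$ for a single distant point $x$.

\begin{Prop}\label{prop:key}
For every $K\subset E$ and every $f:V\to[0,\infty)$,
\begin{multline}\label{eq:key}
\Big(h_K(o)-\sum_uf(u)G_K(o,u)h_K(u)\Big)^2\\
\leq e^{2\beta|K|}\Big(1-2\sum_uf(u)G(o,u)h(u)+2\sum_{u,v}f(u)f(v)G(o,u)G(u,v)h(v)\Big).
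\end{multline}
Moreover, for every $u\in V$,
\begin{equation}\label{eq:leb}
0\leq h(u)-h_K(u)\leq\beta\sum_{ab\in K}\big(G(u,a)h(b)+G(u,b)h(a)\big).
\end{equation}
\end{Prop}

\begin{proof}
Consider the probability measure $\bP:=\sum_x\rho(x)G(o,x)\bP^{ox,\emptyset}$. Let $\mathcal Z$ be the event that $\n_1+\n_2=0$ on $K$, and let $N:=\sum_uf(u)\one\{u\con o\}$. By \eqref{eq:first},
\[
\bP[\mathcal Z]=\pi_K^2h_K(o)\leq\pi_K^2,\qquad
\bE[N\one_{\mathcal Z}]=\pi_K^2\sum_uf(u)G_K(o,u)h_K(u).
\]
By the Cauchy--Schwarz inequality, the left side of \eqref{eq:key} is therefore
\[
\pi_K^{-4}\,\bE[(1-N)\one_{\mathcal Z}]^2\leq\pi_K^{-2}\,\bE[(1-N)^2]\leq e^{2\beta|K|}\big(1-2\bE[N]+\bE[N^2]\big).
\]
Compute $\bE[N]$ by \eqref{eq:first} with $K=\emptyset$, and bound $\bE[N^2]$ by Lemma~\ref{lem:second}. This gives \eqref{eq:key}.

For \eqref{eq:leb}, raise the couplings on $K$ from $0$ to $\beta$. By (P1), the derivative of $\langle\sigma_u\sigma_x\rangle$ stays between $0$ and $\sum_{ab\in K}(G(u,a)G(b,x)+G(u,b)G(a,x))$. Integrate, and sum against $\rho$.
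\end{proof}

\section{The incipient infinite cluster}\label{sec:iic}

We first choose $f$ so that the right side of \eqref{eq:key} is small, and then deduce Theorems~\ref{thm:main} and~\ref{thm:off}.

\subsection{Choice of the weights}

\begin{Lem}\label{lem:ratio}
For every $u\in\Z^d$, one has $g(x-u)/g(x)\to1$ as $|x|\to\infty$.
\end{Lem}

\begin{proof}
It suffices to compare $g$ at the two ends of a distant edge. By symmetry, we may take this edge to be $\{x,x+\e_j\}$, with $x=(n,z)\in\N^d$ and $n=|x|$. By (P4), $g(x+\e_1)\leq g(x+\e_j)\leq g(x)$, so we may also take $j=1$.

Apply (P5) to $\psi_\pm=\delta_0\pm\delta_z$. The sequences $2g(m,0)\pm2g(m,z)$ are the moments of two positive measures whose masses add up to $4$. Subtracting, we get $g(m,z)=\int\lambda^m\,\mathrm d\nu(\lambda)$, where $\nu$ is a signed measure on $[0,1]$ of total variation at most $1$.

For $t\in\N$, let $r_x(t):=g(x+t\e_1)/g(x)$. By (P4), $r_x$ takes values in $[0,1]$. Writing $Dr(t):=r(t+1)-r(t)$ and using the lower bound in (P3),
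\[
|D^dr_x(t)|\leq\frac1{g(x)}\max_{0\leq\lambda\leq1}\lambda^n(1-\lambda)^d\leq\frac{(d/n)^d}{c\,n^{1-d}}\xrightarrow[n\to\infty]{}0 .
\]
Every subsequential pointwise limit of $r_x$ is thus a bounded polynomial on $\N$, hence constant. Since $r_x(0)=1$, we conclude that $r_x(1)\to1$.
\end{proof}

The quadratic form in the next lemma is the analogue of the Martin energy of Benjamini, Pemantle and Peres \cite{BPP95}.

\begin{Lem}\label{lem:weights}
For every $k\geq1$, there is a finitely supported $f_k:\Z^d\to[0,\infty)$, vanishing on $\Lambda_k$, such that
\[
\sum_uf_k(u)g(u)=1,\qquad 2\sum_{u,v}f_k(u)f_k(v)g(u)g(u-v)\leq1+\frac{4\cdot3^d}{k}.
\]
\end{Lem}

\begin{proof}
Write $g(A):=\sum_{u\in A}g(u)$. Halving each coordinate and rounding towards $0$ maps $\Lambda_{2n}$ to $\Lambda_n$. This map is at most $3^d$-to-one and does not decrease $g$, by (P4). Hence $g(\Lambda_{2n})\leq3^dg(\Lambda_n)$.

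We choose annuli $A_j=\Lambda_{n_j}\setminus\Lambda_{m_j}$, for $1\leq j\leq k$, one after the other. By Lemma~\ref{lem:ratio} and since $g(v)\to0$, we can take $m_j\geq k$ so large that
\begin{equation}\label{eq:offdiag}
g(u-v)\big(g(u)+g(v)\big)\leq(1+\tfrac1k)\,g(u)g(v)\qquad\text{for }u\in A_1\cup\dots\cup A_{j-1},\ v\notin\Lambda_{m_j}.
\end{equation}
Since $\sum g=\infty$, we can then take $n_j$ so large that $g(A_j)\geq\frac12g(\Lambda_{n_j})$. This gives
\begin{equation}\label{eq:diag}
\sum_{v\in A_j}g(u-v)\leq g(\Lambda_{2n_j})\leq2\cdot3^dg(A_j)\qquad\text{for }u\in A_j.
\end{equation}
Let $f_k:=\frac1k\sum_j\one_{A_j}/g(A_j)$, so that $\sum f_kg=1$. By symmetry, the double sum in the statement equals
\[
\frac1{k^2}\sum_{i,j=1}^k\frac1{g(A_i)g(A_j)}\sum_{u\in A_i,\,v\in A_j}g(u-v)\big(g(u)+g(v)\big).
\]
Each of the $k(k-1)$ terms with $i\neq j$ is at most $1+1/k$ by \eqref{eq:offdiag}. Each of the $k$ terms with $i=j$ is at most $4\cdot3^d$ by \eqref{eq:diag}.
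\end{proof}

\subsection{Construction of the IIC measure}

We consider three regimes on $\Z^d$, each with its own function $h_K$:
\begin{align*}
&\text{(a)}\quad\beta=\beta_c,\ |x|\to\infty: &&h_K(u):=G_K(u,x)/G(0,x);\\
&\text{(b)}\quad\beta\nearrow\beta_c: &&h_K(u):=\textstyle\sum_xG_K(u,x)/\chi(\beta);\\
&\text{(c)}\quad\beta\searrow\beta_c: &&h_K(u):=\langle\sigma_u\rangle_K/m^*(\beta).
\end{align*}
Only (a) is needed for Theorem~\ref{thm:main}. In each regime, \eqref{eq:key} and \eqref{eq:leb} hold with $o=0$, for finite $K$ and finitely supported $f$. To see this, apply Proposition~\ref{prop:key} in $\Lambda_L$ and let $L\to\infty$. In (a), take $\rho$ concentrated at $x$. In (b), take $\rho$ constant and use monotone convergence. In (c), contract the exterior of $\Lambda_L$ to one vertex $\mathfrak g$ and concentrate $\rho$ there; by spin-flip symmetry, $G_K(u,\mathfrak g)$ and $G_K(u,v)$ are then the one- and two-point functions with plus boundary conditions.

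\begin{Prop}\label{prop:limit}
For every finite set of edges $K$, the quantity $h_K(0)$ converges in each of the three regimes, and the three limits are equal.
\end{Prop}

\begin{proof}
All limits are taken in one of the regimes, with $k$ fixed. For every $u$ we have $h(u)\to1$: this is Lemma~\ref{lem:ratio} in (a), and $h\equiv1$ in (b) and (c). By (P2), $G(u,v)\to g(u-v)$, and $G_K(u,v)$ tends to its critical value $g_K(u,v)$. Put
\[
s_k:=\sum_uf_k(u)g_K(0,u)\in[0,1],\qquad
\eta_k:=\beta_c\sup_{u\notin\Lambda_k}\sum_{ab\in K}\big(g(u-a)+g(u-b)\big).
\]
By Lemma~\ref{lem:weights}, the right side of \eqref{eq:key} with $f=f_k$ has a limit at most $4\cdot3^de^{2\beta_c|K|}/k$. By \eqref{eq:leb}, $\limsup|h_K(u)-1|\leq\eta_k$ for each of the finitely many $u$ in the support of $f_k$. Therefore
\[
\limsup|h_K(0)-s_k|\leq e^{\beta_c|K|}\sqrt{4\cdot3^d/k}+\eta_k .
\]
The right side tends to $0$ as $k\to\infty$. So $h_K(0)$ converges, and its limit is $\lim_ks_k$, which does not depend on the regime.
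\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:off}]
In the coupling (P6), the conditional probability of $\{\omega=0\text{ on }K\}$ given $\sigma$ is $e^{-\beta|K|}Y_K$. Compute the expectations of $\sigma_0\sigma_x\one\{\omega=0\text{ on }K\}$ and $\sigma_0\one\{\omega=0\text{ on }K\}$ by conditioning first on $\omega$, then instead on $\sigma$. We obtain
\begin{align*}
\phi_\beta[\omega=0\text{ on }K,\ 0\con x]&=e^{-\beta|K|}\pi_K\,G_K(0,x) &&(\beta\leq\beta_c),\\
\phi_\beta[\omega=0\text{ on }K,\ 0\con\infty]&=e^{-\beta|K|}\pi_K\,\langle\sigma_0\rangle_K &&(\beta>\beta_c).
\end{align*}
Hence each of the three probability measures in the theorems gives $\{\omega=0\text{ on }K\}$ the probability $e^{-\beta|K|}\pi_Kh_K(0)$, with $h_K$ as in (a), (b) and (c) respectively. By Proposition~\ref{prop:limit} and (P2), these probabilities converge to a common limit.

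By inclusion--exclusion, the indicator of a local event is a finite linear combination of indicators $\one\{\omega=0\text{ on }K\}$. So the probability of every local event converges, with the same limit in the three regimes. By Kolmogorov's extension theorem, these limits define a probability measure $\phi^\infty$.

Finally, the event that $0$ is connected to the complement of $\Lambda_n$ is local, and it contains $\{0\con x\}$ when $x\notin\Lambda_n$. It therefore has $\phi^\infty$-probability $1$ for every $n$, and $\phi^\infty[0\con\infty]=1$.
\end{proof}

\section{The susceptibility when $d>4$: proof of Theorem~\ref{thm:susc}}\label{sec:susc}

In infinite volume we only need traces of currents. For $\beta\leq\beta_c$, \eqref{eq:void} and inclusion--exclusion show that the law of the trace under $\bP^{ux}$ in $\Lambda_L$ converges as $L\to\infty$. Call the limit $\bP^{ux}_\beta$, and for $\beta<\beta_c$ let
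\[
\bQ^u_\beta:=\frac1{\chi(\beta)}\sum_xG(u,x)\bP_\beta^{ux}.
\]
By \eqref{eq:void}, the probability that the trace avoids $K$ is $\pi_Kh_K(0)$, under $\bP^{0x}_{\beta_c}$ in regime (a) and under $\bQ^0_\beta$ in regime (b). By Proposition~\ref{prop:limit} and translation invariance, $\bP_{\beta_c}^{ux}$ and $\bQ_\beta^u$ converge on local events to the same law $\bP^{u\infty}$, as $|x|\to\infty$ and $\beta\nearrow\beta_c$ respectively.

\subsection{The derivative of $\chi^{-1}$}

Let $a:=0$ and $b:=\e_1$, and define $I(x,y)$ by
\[
\langle\sigma_x\sigma_y;\sigma_a\sigma_b\rangle=G(a,x)G(b,y)+G(a,y)G(b,x)-2I(x,y).
\]
On a finite graph, Aizenman's formula for the Ursell function \cite{Aiz82} reads
\begin{equation}\label{eq:ursell}
I(x,y)=G(a,x)G(b,y)\,\bP^{ax,by}[a\con b].
\end{equation}
The function $\chi$ is locally absolutely continuous on $(0,\beta_c)$, and almost everywhere
\[
\chi'(\beta)=\sum_y\sum_{uv}\langle\sigma_0\sigma_y;\sigma_u\sigma_v\rangle_\beta=d\sum_{x,y}\langle\sigma_x\sigma_y;\sigma_a\sigma_b\rangle_\beta ,
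\]
where $uv$ runs over the edges. The first equality follows from its integrated finite-volume version by dominated convergence, using (P1) and (P2). The second uses the symmetries of $\Z^d$. Thus
\begin{equation}\label{eq:deriv}
-\frac{\mathrm d}{\mathrm d\beta}\frac1{\chi(\beta)}=2d\big(1-J(\beta)\big),\qquad J(\beta):=\frac1{\chi(\beta)^2}\sum_{x,y}I(x,y).
\end{equation}
Let $\mathcal B_n$ be the local event that $a$ is connected to $b$ inside $\Lambda_n$.

\begin{Lem}\label{lem:loc}
Let $d>4$. There is a sequence $\varepsilon_n\to0$ such that, for all $\beta<\beta_c$ and $n\geq1$,
\[
0\leq J(\beta)-(\bQ^a_\beta\otimes\bQ^b_\beta)[\mathcal B_n]\leq\varepsilon_n .
\]
\end{Lem}

\begin{proof}[Proof of Theorem~\ref{thm:susc}]
Let $\beta\nearrow\beta_c$ and then $n\to\infty$ in Lemma~\ref{lem:loc}. Since $\mathcal B_n$ increases to $\{a\con b\}$, we find that
\[
1-J(\beta)\longrightarrow p:=(\bP^{a\infty}\otimes\bP^{b\infty})[a\ncon b].
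\]
By (P2) and (P3), $\chi(\beta)\to\infty$. Integrating \eqref{eq:deriv} from $\beta$ to $\beta_c$ gives $1/\chi(\beta)=(2dp+o(1))(\beta_c-\beta)$. Finally $p>0$, by Aizenman's bound $\chi(\beta)\leq C/(\beta_c-\beta)$ for $d>4$ \cite{Aiz82}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:loc}}

Let $\tau(v):=g(v-a)g(v-b)$, which is summable by (P3) because $d>4$, and let $\delta_n:=\sum_{v\notin\Lambda_n}\tau(v)$. We work in a large box $\Lambda_L$ containing $\Lambda_n$, $x$ and $y$. By \eqref{eq:ursell},
\[
R(x,y):=I(x,y)-G(a,x)G(b,y)\bP^{ax,by}[\mathcal B_n]=G(a,x)G(b,y)\,\bP^{ax,by}[a\con b,\ \mathcal B_n^c]\geq0 .
\]
With these sources, $\{a\con b\}=\{a\con y\}$. Switching $ay$ gives
\begin{equation}\label{eq:R}
R(x,y)=G(x,y)G(a,b)\,\bP^{xy,ab}[a\con y,\ \mathcal B_n^c].
\end{equation}

Let $T$ be the cluster of $a$ in $\n_2$ alone, and let $\overline T$ consist of $T$ and its neighbours. Since $b\in T$, the event $\mathcal B_n^c$ forces $T\not\subset\Lambda_n$. Given $T$, the restriction of $\n_2$ to the graph $\mathsf H$ induced by $\Lambda_L\setminus T$ is a sourceless current on $\mathsf H$, independent of $\n_1$. If $a\con y$ and $y\notin T$, then $y$ is connected in $\mathsf H$ to some $u\in\overline T\setminus T$. By Lemma~\ref{lem:switch} for this $\mathsf H$, and (P1), the conditional probability of such a connection to a given $u$ is at most $G(x,u)G(u,y)/G(x,y)$. Therefore
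\begin{equation}\label{eq:attach}
G(x,y)\,\bP^{xy,ab}[a\con y\mid T]\leq\sum_{u\in\overline T}G(x,u)G(u,y).
\end{equation}
This also holds when $y\in T$, thanks to the term $u=y$.

By \eqref{eq:first} and (P1),
\[
G(a,b)\bP^{ab}[v\in T]\leq G(a,b)\bP^{ab,\emptyset}[v\con a]\leq\tau(v).
\]
Summing over $v\notin\Lambda_n$ gives $G(a,b)\bP^{ab}[T\not\subset\Lambda_n]\leq\delta_n$. Hence
\[
G(a,b)\,\bP^{ab}[u\in\overline T,\ T\not\subset\Lambda_n]\leq\theta_n(u):=\sum_{v:\,\|v-u\|_1\leq1}\min(\tau(v),\delta_n).
\]
Together with \eqref{eq:R} and \eqref{eq:attach}, this yields
\[
0\leq R(x,y)\leq\sum_uG(x,u)G(u,y)\theta_n(u).
\]
Let $L\to\infty$, sum over $x$ and $y$, and divide by $\chi(\beta)^2$. We obtain the lemma with
\[
\varepsilon_n:=\sum_u\theta_n(u)=(2d+1)\sum_v\min(\tau(v),\delta_n),
\]
which tends to $0$ by dominated convergence. \qed

\end{document}
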